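\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\bar{\partial}_{b}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Szeg\H{o} parametrix]{A short construction of the pointwise Szeg\H{o} parametrix in finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hsiao and Savale on the singularity of the Szeg\H{o} kernel of a compact weakly pseudoconvex three dimensional CR manifold of finite type whose tangential CR operator has closed range. The amplitude comes from a single recursion for anisotropically homogeneous functions of the Fourier variables. The proof needs no almost analytic extensions, no composition calculus and no a priori pointwise bounds on the kernel.
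\end{abstract}

\maketitle

\section{Introduction}

Much of the function theory of a compact CR manifold is encoded in the singularity of its Szeg\H{o} kernel, the kernel of the orthogonal projection onto CR functions. On the boundary of a strongly pseudoconvex domain this singularity is well understood. Boutet de Monvel and Sj\"ostrand \cite{BS} showed that the projection is a Fourier integral operator with complex phase, and deduced Fefferman's expansion of the Bergman kernel \cite{F}. Less is known where the Levi form degenerates. In dimension three and finite type, size estimates were obtained by Christ \cite{C88} and by Nagel, Rosay, Stein and Wainger \cite{NRSW}. A complete expansion, with one argument of the kernel held fixed, was found by Hsiao and Savale \cite{HS}. The purpose of this article is to give a short proof of their theorem.

We first fix the setting. Let $(X,T^{1,0}X)$ be a compact CR manifold of dimension three with Levi distribution $HX$. Locally, choose a frame $Z$ of $T^{0,1}X$ and a nowhere vanishing real one form $\theta$ annihilating $HX$. The manifold is weakly pseudoconvex if the Levi form $-i\theta([Z,\bar Z])$ locally does not change sign. The type $r(x)\geq2$ of a point is the least length of an iterated bracket of $Z$ and $\bar Z$ which is not annihilated by $\theta$ at $x$. The manifold has finite type if $r(x)<\infty$ everywhere. Fix a smooth volume form $\mu$, and let $\Pi(x,x')$ be the Schwartz kernel of the orthogonal projection $\Pi:L^{2}(X)\to\ker\db$.

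Points of $\R^{3}$ are written $x=(\hat x,x_{3})$, and $\cS=\cS(\R^{2})$ is the Schwartz space. The H\"ormander class $S_{1/r}^{m}$ \cite{H} consists of the smooth functions $a(\hat x,t)$ on $\R^{2}\times\R$ with
\[
\partial_{t}^{k}\partial_{\hat x}^{\alpha}a=O\big(t^{m-k+|\alpha|/r}\big),\qquad t\to+\infty,
\]
for all $k,\alpha$, locally uniformly in $\hat x$. Such a symbol is classical, written $a\in S_{1/r,\mathrm{cl}}^{m}$, if there are $a_{j}\in\cS$ such that, for $t\geq1$,
\begin{equation}\label{eq:classical}
a(\hat x,t)-\sum_{j=0}^{N}t^{m-j/r}a_{j}\big(t^{1/r}\hat x\big)\in S_{1/r}^{m-(N+1)/r},\qquad\forall N\geq0.
\end{equation}

\begin{thm}[{\cite[Theorem 1]{HS}}]\label{thm:main}
Suppose that the compact three dimensional CR manifold $X$ is weakly pseudoconvex and of finite type, and that $\db$ has closed range in $L^{2}$. Let $x'\in X$ have type $r$. Then there are coordinates $(\hat x,x_{3})$ centered at $x'$ and a symbol $a\in S_{1/r,\mathrm{cl}}^{2/r}$, with $a_{0}(0)>0$, such that
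\begin{equation}\label{eq:main}
\Pi(x,x')=\int_{0}^{\infty}e^{itx_{3}}a(\hat x,t)\,dt+C^{\infty}(X).
\end{equation}
\end{thm}

The integral is smooth away from the origin, and it is understood to be multiplied by a cutoff equal to one near $x'$. The proof identifies $2\pi a_{0}$ with $B(\cdot,0)$, where $B$ is the model Bergman kernel of Section \ref{subsec:model}. The positivity condition is written $a_{0}>0$ in \cite{HS}, and it has to be read at the origin: Remark \ref{rem:positivity} shows that in general no choice of coordinates makes $a_{0}$ positive on the whole plane.

The proof in \cite{HS} first passes to almost analytic coordinates in which $Z$ does not depend on $x_{3}$. It then builds a calculus of operators with two point symbols, and expands a family of local Bergman kernels in this calculus by a Neumann series. After a return to real coordinates, a second Neumann series is summed, and its remainder is controlled by the estimates of \cite{C88,NRSW}. The recent work of Chiang \cite{Ch} on semipositive line bundles adapts the symbol method of \cite{HS}.

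We construct no operator at all. It is enough to find two distributions $u,v$ with
\begin{equation}\label{eq:system}
\db u\equiv0,\qquad u+\db^{*}v\equiv\delta_{x'},
\end{equation}
where $\equiv$ denotes equality modulo smooth terms, because then $u\equiv\Pi(\cdot,x')$. The system \eqref{eq:system} is linear and differential. After a Fourier transform it can be solved term by term in functions of $(\eta,t)\in\R^{2}\times\R$ which are homogeneous for the weights $(1,1,r)$. In this class the delta function is just the constant $1$, and dependence of $Z$ on $x_{3}$ causes no difficulty. Each step is a division of Taylor series at $t=0$, followed by the solution of an elliptic equation in $\cS$ on the planes $t=\pm1$. Apart from textbook analysis, we quote only Kohn's regularity theorem (Theorem \ref{thm:Kohn}). That theorem is also an input in \cite{HS}, and it is what gives $\Pi(\cdot,x')$ a meaning.

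Several ingredients are borrowed. Approximation by a homogeneous model is the method of Rothschild and Stein \cite{RS}. Anisotropically homogeneous symbols are the basis of the calculus of Beals and Greiner \cite{BG}, and amplitudes with Schwartz profiles appear in Boutet de Monvel's Hermite operators \cite{B}. For positive line bundles, a local reproducing kernel is constructed and then compared with the true one in \cite{BBS}, and this is done by perturbation of the model in \cite{HKSX}. The coordinates of Lemma \ref{lem:coords} are those of Christ \cite[Prop.~3.2]{C89}. The spectral gap in Lemma \ref{lem:plane} is known, see \cite{C91,MS}, and the decay argument there is Agmon's \cite{A}. We include proofs of both lemmas. The Bergman kernel expansion and the embedding theorem of \cite{HS} are not revisited here.

Section \ref{sec:prelim} reduces Theorem \ref{thm:main} to \eqref{eq:system} and sets up the coordinates. Section \ref{sec:parametrix} introduces the homogeneous symbols in \ref{subsec:symbols}, solves the model problem in \ref{subsec:model}, and then proves the theorem.

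\section{CR Preliminaries}\label{sec:prelim}

Throughout, $X$ satisfies the hypotheses of Theorem \ref{thm:main}. We fix a Hermitian metric on $T^{0,1}X$ in order to define $\db^{*}$, and write $(\cdot,\cdot)$ for $L^{2}$ inner products and their extensions to distributions. The following consequence of the subelliptic estimates is due to Kohn \cite{K85}; see also \cite{C88}, \cite[Prop.~4.1]{C89} and \cite{FK}.

\begin{thm}[Kohn]\label{thm:Kohn}
Let $A$ be either $\db$ or $\db^{*}$. If $w\in L^{2}$ is orthogonal to the $L^{2}$ kernel of $A$, and $Aw$ is smooth, then $w$ is smooth.
\end{thm}

Taking $w=f-\Pi f$ shows that $\Pi$ preserves $C^{\infty}(X)$, and it is continuous there by the closed graph theorem. Being self-adjoint, $\Pi$ extends to distributions, and $\Pi(\cdot,x')=\Pi\delta_{x'}$.

\begin{lem}\label{lem:reduction}
If a distribution $u$ and a distributional $(0,1)$ form $v$ on $X$ satisfy \eqref{eq:system}, then $\Pi(\cdot,x')\equiv u$.
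\end{lem}

\begin{proof}
Let $G$ be the partial inverse of $\db$, which is bounded on $L^{2}$ because the range is closed. Its adjoint $G^{*}$ is the partial inverse of $\db^{*}$. For smooth $f$, the form $G^{*}f$ is orthogonal to $\ker\db^{*}$, and $\db^{*}G^{*}f=f-\Pi f$ is smooth. So $G^{*}f$ is smooth by Theorem \ref{thm:Kohn}. Exchanging the roles of $\db$ and $\db^{*}$ shows that $G$ also preserves smoothness. Now for every smooth $f$,
\[
(u-\Pi u,f)=(u,\db^{*}G^{*}f)=(G\db u,f),\qquad(\Pi\db^{*}v,f)=(v,\db\Pi f)=0.
\]
Thus $\Pi u\equiv u$ and $\Pi\db^{*}v=0$. It remains to apply $\Pi$ to the second equation of \eqref{eq:system}.
\end{proof}

\subsection{Construction of coordinates}

Put $z=x_{1}+ix_{2}$. Given weights $(1,1,k)$ for the coordinates, we give $\partial_{x_{j}}$ the negative of the weight of $x_{j}$, and so assign a weight to each monomial $x^{\alpha}\partial^{\beta}$. A function or differential operator has weight $\geq l$ if all monomials in its Taylor series at the origin do.

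\begin{lem}\label{lem:coords}
There are coordinates centered at $x'$, in which $\mu$ has density one at the origin, and a frame $Z$ of $T^{0,1}X$ such that, for the weights $(1,1,r)$,
\begin{equation}\label{eq:normal}
Z=Z_{0}+(\text{weight}\geq0),\qquad Z_{0}=\partial_{\bar z}-i\varphi_{\bar z}\,\partial_{x_{3}}.
\end{equation}
Here $\varphi(\hat x)$ is a real homogeneous polynomial of degree $r$ with $\Delta\varphi\geq0$ and $\Delta\varphi\neq0$ as a polynomial.
\end{lem}

\begin{proof}
Start from a frame and coordinates with $Z(0)=\partial_{\bar z}$. Suppose that
\begin{equation}\label{eq:step}
(Zx_{3})(\hat x,0)=q(\hat x)+O(|\hat x|^{k}),
\end{equation}
with $q$ a homogeneous polynomial of degree $k-1$. This is true for $k=2$. Write $q=\partial_{\bar z}(\psi-i\varphi)$ with $\psi,\varphi$ real and homogeneous of degree $k$. We are free to add a holomorphic polynomial to $\psi-i\varphi$, so we may assume that either $\varphi=0$ or $\Delta\varphi\neq0$. Replacing $x_{3}$ by $x_{3}-\psi$ changes $q$ to $-i\varphi_{\bar z}$. Then \eqref{eq:normal} holds for the weights $(1,1,k)$, and if $\varphi=0$ then \eqref{eq:step} holds for $k+1$.

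A bracket of $Z,\bar Z$ of length $l$ has weight $\geq-l$, and its part of weight $-l$ is the same bracket of $Z_{0},\bar Z_{0}$. For $l<k$ it therefore has no $\partial_{x_{3}}$ component at the origin. Hence $k\leq r$, and the procedure stops with $\Delta\varphi\neq0$. Since $[Z_{0},\bar Z_{0}]=2i\varphi_{z\bar z}\partial_{x_{3}}$, and further brackets differentiate the coefficient in $\bar z$ or $z$, some bracket of length $k$ does have such a component. So $k=r$.

Finally we may take $\theta=dx_{3}+\theta_{1}dx_{1}+\theta_{2}dx_{2}$, and $\theta(Z)=\theta(\bar Z)=0$ shows that $\theta_{1},\theta_{2}$ have weight $\geq r-1$. The Levi form is thus $2\varphi_{z\bar z}+(\text{weight}\geq r-1)$, so $\Delta\varphi$ does not change sign. Multiplying $x_{3}$ by a real constant, we arrange both $\Delta\varphi\geq0$ and the normalization of $\mu$.
\end{proof}

From now on the weights are $(1,1,r)$, and $U$ is a small coordinate ball about the origin. In suitable frames over $U$, the operator $\db$ is $Z$, and $\db^{*}$ is the formal adjoint $Y$ of $Z$ with respect to $\mu$. It differs from $-\bar Z$ by a smooth function. Sorting the Taylor series by weight gives
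\begin{equation}\label{eq:Taylor}
Z\sim\sum_{k\geq0}Z_{k},\qquad Y\sim\sum_{k\geq0}Y_{k},\qquad Y_{0}=-\bar Z_{0},
\end{equation}
where $Z_{k},Y_{k}$ have polynomial coefficients and are homogeneous of weight $k-1$. By Taylor's formula, the remainders after the terms $k\leq N$ are finite sums of operators $c(x)x^{\alpha}\partial^{\beta}$, with $c$ smooth and $x^{\alpha}\partial^{\beta}$ of weight $\geq N$.

\section{Szeg\H{o} parametrix}\label{sec:parametrix}

\subsection{Homogeneous symbols}\label{subsec:symbols}

Let $\xi=(\eta,t)\in\R^{2}\times\R$ be the variables dual to $(\hat x,x_{3})$.

\begin{defn}
For $m\in\mathbb{Z}$, let $\cH^{m}$ be the space of $h\in C^{\infty}(\R^{3}\setminus0)$ with
\[
h(\lambda\eta,\lambda^{r}t)=\lambda^{m}h(\eta,t),\qquad\forall\lambda>0.
\]
Let $\cH_{\pm}^{m}$ be the subspace of functions vanishing for $\pm t\leq0$. With a fixed $\chi\in C_{c}^{\infty}(\R^{3})$ equal to one near zero, we set
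\[
[h]\coloneqq(2\pi)^{-3}\int e^{ix\cdot\xi}\,(1-\chi(\xi))\,h(\xi)\,d\xi\in\cS'(\R^{3}).
\]
\end{defn}

In particular $[1]\equiv\delta_{0}$. If $P$ has polynomial coefficients and is homogeneous of weight $k$, let $\tilde P$ be its Fourier transform, obtained by the substitutions $x_{j}\to i\partial_{\xi_{j}}$ and $\partial_{x_{j}}\to i\xi_{j}$. Since derivatives of $\chi$ contribute only smooth terms,
\begin{equation}\label{eq:action}
\tilde P\,\cH^{m}\subset\cH^{m-k},\qquad\tilde P\,\cH_{\pm}^{m}\subset\cH_{\pm}^{m-k},\qquad P[h]\equiv[\tilde Ph].
\end{equation}
The function $(|\eta|+|t|^{1/r})^{-s}$ is integrable at infinity for $s>r+2$, so
\begin{equation}\label{eq:regularity}
[h]\in C^{l}\qquad\text{if }h\in\cH^{m},\quad m<-rl-r-2.
\end{equation}

Given $h_{j}\in\cH^{m-j}$, $j\geq0$, we write $w\sim\sum_{j}[h_{j}]$ if, for each $l$, the difference $w-\sum_{j\leq N}[h_{j}]$ is $C^{l}$ for all large $N$. Such a $w$ always exists. It suffices to replace $\chi(\xi)$ by $\chi(\varepsilon_{j}\xi)$ in the $j$th term, with $\varepsilon_{j}\to0$ fast enough, and to sum the series.

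\begin{lem}\label{lem:termwise}
If $w\sim\sum_{j}[h_{j}]$, then $w$ is smooth away from the origin, and on $U$
\[
Zw\sim\sum_{n\geq0}\Big[\sum_{k=0}^{n}\tilde Z_{k}h_{n-k}\Big],\qquad Yw\sim\sum_{n\geq0}\Big[\sum_{k=0}^{n}\tilde Y_{k}h_{n-k}\Big].
\]
\end{lem}

\begin{proof}
Fix $l$. By \eqref{eq:action} and \eqref{eq:regularity}, $|x|^{2n}[h_{j}]$ is $C^{l}$ for large $n$, which gives the first claim. Next let $N$ be large, so that $Zw-\sum_{j\leq N}Z[h_{j}]$ is $C^{l}$. In the $j$th term replace $Z$ by $\sum_{k\leq N-j}Z_{k}$. The error is a finite sum of terms $c(x)x^{\alpha}\partial^{\beta}[h_{j}]\equiv c(x)[h]$ with $h$ of degree at most $m-N$, and these are $C^{l}$ by \eqref{eq:regularity}. What is left is, modulo smooth functions, the sum over $n\leq N$ in the statement. The same argument applies to $Y$.
\end{proof}

For $h\in\cH_{\pm}^{m}$, we define its profile $h^{\flat}(\hat x)$ to be the inverse Fourier transform on $\R^{2}$ of $h(\cdot,\pm1)$. The next lemma explains where the classical symbols \eqref{eq:classical} come from.

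\begin{lem}\label{lem:profile}
\begin{enumerate}
\item The map $h\mapsto h^{\flat}$ is a bijection $\cH_{\pm}^{m}\to\cS$.
\item Given $u_{j}\in\cH_{+}^{-j}$, $j\geq0$, there is $a\in S_{1/r,\mathrm{cl}}^{2/r}$ with $a_{j}=\frac{1}{2\pi}u_{j}^{\flat}$ and
\[
\int_{0}^{\infty}e^{itx_{3}}a(\hat x,t)\,dt\sim\sum_{j}[u_{j}].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $h\in\cH_{\pm}^{m}$ vanishes to infinite order on $t=0$. By homogeneity,
\[
(\partial_{\eta}^{\alpha}h)(\eta,\pm1)=|\eta|^{m-|\alpha|}(\partial_{\eta}^{\alpha}h)\big(\eta/|\eta|,\pm|\eta|^{-r}\big)=O(|\eta|^{-\infty}),
\]
so $h(\cdot,\pm1)\in\cS$. Conversely, for $g\in\cS$ the function $|t|^{m/r}g(|t|^{-1/r}\eta)$ and all its derivatives are $O(|t|^{\infty})$ as $t\to0$, locally uniformly in $\eta\neq0$. Its restriction to $\pm t>0$ therefore extends by zero to an element of $\cH_{\pm}^{m}$.

(2) Let $\tau(t)$ be smooth, equal to $0$ for $t\leq\frac12$ and to $1$ for $t\geq1$. The smooth function $(1-\chi(\xi)-\tau(t))u_{j}$ is supported where $t$ is bounded, and it is rapidly decreasing in $\eta$. So we may replace $1-\chi$ by $\tau$ in the definition of $[u_{j}]$. Integrating in $\eta$ gives
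\[
[u_{j}]\equiv\int_{0}^{\infty}e^{itx_{3}}\,\tau(t)\,t^{(2-j)/r}a_{j}\big(t^{1/r}\hat x\big)\,dt.
\]
The amplitude here lies in $S_{1/r}^{(2-j)/r}$. Let $a$ be an asymptotic sum of these amplitudes. Then \eqref{eq:classical} holds with $m=2/r$, and the $N$th remainder contributes a $C^{l}$ function to the integral once $(1-N)/r<-1-l$.
\end{proof}

\subsection{The model problem}\label{subsec:model}

On $\R^{2}$ consider the operator $D$ and its formal adjoint,
\[
D=\partial_{\bar z}+\varphi_{\bar z},\qquad D^{*}=-\partial_{z}+\varphi_{z}.
\]
The model Bergman kernel $B(\hat x,\hat y)$ is the kernel of the orthogonal projection $B$ of $L^{2}(\R^{2})$ onto $\ker D$. The operators $\tilde Z_{0}$ and $\tilde Y_{0}$ contain no $t$ derivatives, so they restrict to the planes $t=\pm1$. On profiles they act by
\begin{equation}\label{eq:onprofiles}
(\tilde Z_{0}h)^{\flat}=Dh^{\flat},\quad(\tilde Y_{0}h)^{\flat}=D^{*}h^{\flat}\quad(h\in\cH_{+}^{m}),\qquad(\tilde Y_{0}h)^{\flat}=-\bar Dh^{\flat}\quad(h\in\cH_{-}^{m}),
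\end{equation}
where $\bar D=\partial_{z}+\varphi_{z}$ is the complex conjugate of $D$.

\begin{lem}\label{lem:plane}
The operator $DD^{*}$ maps $\cS$ onto $\cS$. Hence so do $D$ and $\bar D$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:gap}
\|g\|\leq C\|D^{*}g\|,\qquad\forall g\in C_{c}^{\infty}(\R^{2}).
\end{equation}
The commutator $V=[D,D^{*}]=2\varphi_{z\bar z}\geq0$ is a nonzero homogeneous polynomial of degree $d=r-2$, and
\[
\|D^{*}g\|^{2}=\|Dg\|^{2}+\int V|g|^{2},\qquad\partial_{\bar z}|g|^{2}=\bar g\,Dg-g\,\overline{D^{*}g}.
\]
These identities give $\int\big|\nabla|g|^{2}\big|\leq4\|g\|\,\|D^{*}g\|$. Choose a unit vector $e$ with $c=V(e)>0$. On any line parallel to $e$ we have $V=c\prod_{j=1}^{d}(s-s_{j})$ in terms of arclength $s$, with $s_{j}\in\mathbb{C}$. So the set $\{V<c\}$ meets the line in length at most $2d$. On the same line, $\sup|g|^{2}\leq\int\big|\nabla|g|^{2}\big|\,ds$. Integrating over all these lines,
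\[
\|g\|^{2}\leq\int_{V<c}|g|^{2}+\frac{1}{c}\int V|g|^{2}\leq8d\,\|g\|\,\|D^{*}g\|+\frac{1}{c}\|D^{*}g\|^{2},
\]
and \eqref{eq:gap} follows.

Let $f\in\cS$. By \eqref{eq:gap} we have $\|g\|\leq C^{2}\|DD^{*}g\|$, so the Hahn--Banach theorem gives $v\in L^{2}$ with $DD^{*}v=f$. By ellipticity $v$ is smooth. For real $\rho\in C_{c}^{\infty}(\R^{2})$, integration by parts gives
\[
\|D^{*}(\rho v)\|^{2}=\re(\rho f,\rho v)+\|\rho_{z}v\|^{2},
\]
and with \eqref{eq:gap} this yields $\|\rho v\|\leq C'(\|\rho f\|+\|\rho_{z}v\|)$. Take $\rho=\langle z\rangle^{n}\rho_{1}(z/R)$, where $\langle z\rangle=(1+|z|^{2})^{1/2}$ and $\rho_{1}$ is a cutoff equal to one near zero. Then $|\rho_{z}|\leq C_{n}\langle z\rangle^{n-1}$ uniformly in $R\geq1$. Letting $R\to\infty$, we find by induction that $\langle z\rangle^{n}v\in L^{2}$ for all $n$.

Finally, $DD^{*}+\frac14\Delta$ is a first order operator with polynomial coefficients. So if $pv$ lies in the Sobolev space $H^{s}(\R^{2})$ for all polynomials $p$, then $\Delta(pv)\in H^{s-1}$, and hence $pv\in H^{s+1}$, for all $p$. By induction $v\in\cS$.
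\end{proof}

We can now solve the model version of \eqref{eq:system} with general right hand sides.

\begin{prop}\label{prop:model}
For all $f\in\cH_{+}^{m+1}$ and $g\in\cH^{m}$ there are $u\in\cH_{+}^{m}$ and $v\in\cH^{m-1}$ with
\[
\tilde Z_{0}u=f,\qquad u+\tilde Y_{0}v=g.
\]
\end{prop}

\begin{proof}
We first solve $\tilde Y_{0}w=g$ to infinite order on $t=0$. We have
\[
\tilde Y_{0}=\sigma(\eta)+tQ,\qquad\sigma=-\tfrac{i}{2}(\eta_{1}-i\eta_{2}),\quad Q=\varphi_{z}(i\partial_{\eta}),
\]
and $\sigma\neq0$ for $\eta\neq0$. Let $\sum_{n}t^{n}g_{n}(\eta)$, $\eta\neq0$, be the Taylor series of $g$ at $t=0$. Define
\[
w_{-1}=0,\qquad w_{n}=\sigma^{-1}(g_{n}-Qw_{n-1}),
\]
so that $w_{n}$ is homogeneous of degree $m-1-rn$ on $\R^{2}\setminus0$. Borel's lemma gives a compactly supported smooth function on the cylinder $|\eta|=1$ with Taylor series $\sum_{n}t^{n}w_{n}$. Extending it by homogeneity, we get $w\in\cH^{m-1}$ such that $g-\tilde Y_{0}w$ vanishes to infinite order on $t=0$. Hence
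\[
g-\tilde Y_{0}w=g_{+}+g_{-},\qquad g_{\pm}\in\cH_{\pm}^{m}.
\]
By Lemmas \ref{lem:profile} and \ref{lem:plane} there are $v_{\pm}\in\cH_{\pm}^{m-1}$ with
\[
-\bar Dv_{-}^{\flat}=g_{-}^{\flat},\qquad DD^{*}v_{+}^{\flat}=Dg_{+}^{\flat}-f^{\flat}.
\]
By \eqref{eq:onprofiles}, the functions $u=g_{+}-\tilde Y_{0}v_{+}$ and $v=w+v_{+}+v_{-}$ solve both equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any coordinates as in Lemma \ref{lem:coords}. Using Proposition \ref{prop:model}, choose successively $u_{n}\in\cH_{+}^{-n}$ and $v_{n}\in\cH^{-n-1}$ with
\begin{align}
\tilde Z_{0}u_{0} & =0, & u_{0}+\tilde Y_{0}v_{0} & =1,\label{eq:first}\\
\tilde Z_{0}u_{n} & =-\sum_{k=1}^{n}\tilde Z_{k}u_{n-k}, & u_{n}+\tilde Y_{0}v_{n} & =-\sum_{k=1}^{n}\tilde Y_{k}v_{n-k},\qquad n\geq1.\label{eq:recursion}
\end{align}
This is possible because, by \eqref{eq:action}, the right hand sides lie in $\cH_{+}^{1-n}$ and $\cH^{-n}$ respectively. Let $a$ be the symbol given by Lemma \ref{lem:profile}, and put
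\[
u=\int_{0}^{\infty}e^{itx_{3}}a(\hat x,t)\,dt\sim\sum_{n}[u_{n}],\qquad v\sim\sum_{n}[v_{n}].
\]
Lemma \ref{lem:termwise} gives $Zu\equiv0$ and $u+Yv\equiv[1]\equiv\delta_{0}$ on $U$. It also shows that $u$ and $v$ are smooth away from the origin. After multiplication by a cutoff in $C_{c}^{\infty}(U)$ equal to one near the origin, they therefore solve \eqref{eq:system} on $X$. Lemma \ref{lem:reduction} now gives \eqref{eq:main}.

It remains to examine $b\coloneqq u_{0}^{\flat}=2\pi a_{0}$. Restricting \eqref{eq:first} to $t=1$, where $v_{0}$ is bounded, gives $Db=0$ and $b+D^{*}w=\delta_{0}$ for some $w\in\cS'(\R^{2})$. Hence
\begin{equation}\label{eq:reproducing}
F(0)=(F,b),\qquad\forall F\in\cS\cap\ker D.
\end{equation}
In particular $b(0)=\|b\|^{2}$. To see that $b\neq0$, take $g\in C_{c}^{\infty}(\R^{2})$ equal to $e^{-\varphi}$ near zero. Then $Dg$ vanishes near zero, so by Lemma \ref{lem:plane} there is $g_{1}\in\cS$ with $Dg_{1}=z^{-1}Dg$. The function $F=g-zg_{1}$ lies in $\cS\cap\ker D$ and has $F(0)=1$. Thus $b\neq0$ by \eqref{eq:reproducing}, and $a_{0}(0)>0$.

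Lastly, for $f\in\cS$ we have $Bf=f-D^{*}f_{1}\in\cS$, where $f_{1}\in\cS$ solves $DD^{*}f_{1}=Df$. So \eqref{eq:reproducing} gives $(Bf)(0)=(Bf,b)=(f,b)$, that is, $b=B(\cdot,0)$.
\end{proof}

The two remarks below concern the leading coefficient, and are not needed for the proof.

\begin{rem}[Strongly pseudoconvex points]
If $\Delta\varphi$ is radial, the freedom in the proof of Lemma \ref{lem:coords} allows us to take $\varphi=c|z|^{r}$ with $c>0$. The mean value property then gives $2\pi a_{0}=e^{-\varphi}/\int e^{-2\varphi}$, which is positive everywhere. This always applies when $r=2$. The leading term of \eqref{eq:main} is then
\[
\frac{c}{\pi^{2}}\int_{0}^{\infty}t\,e^{itx_{3}-ct|z|^{2}}\,dt=\frac{c}{\pi^{2}}\big(c|z|^{2}-ix_{3}\big)^{-2},
\]
the Szeg\H{o} kernel of the Heisenberg group, as expected from \cite{BS}.
\end{rem}

\begin{rem}[Positivity of $a_{0}$]\label{rem:positivity}
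Suppose that $r=4$, and that \eqref{eq:main} holds in some coordinates with $a_{0}>0$ on all of $\R^{2}$. As $\varepsilon\to0$, the distribution $\varepsilon^{6}\Pi((\varepsilon\hat x,\varepsilon^{4}x_{3}),x')$ tends to $\int_{0}^{\infty}e^{itx_{3}}t^{1/2}a_{0}(t^{1/4}\hat x)\,dt$. This limit determines $a_{0}$, and it is annihilated by the part of $Z$ of lowest weight. That part cannot be of the form $q(\hat x)\partial_{x_{3}}$, so it has weight $-1$. After a linear change of $\hat x$ it equals $\partial_{\bar z}+q\,\partial_{x_{3}}$, with $q(\hat x)$ a homogeneous cubic. The equation $(\partial_{\bar z}+iq)a_{0}=0$ gives $q=-i\varphi_{\bar z}$ for $\varphi=-\log(a_{0}/a_{0}(0))$. Hence $\varphi$ is a real homogeneous quartic, positive away from zero:
\[
\varphi=c_{0}|z|^{4}+|z|^{2}\re(c_{1}z^{2})+\re(c_{2}z^{4}).
\]
Up to the normalization of $\mu$, the coordinates are thus as in Lemma \ref{lem:coords}, and $e^{-\varphi}$ is a multiple of $b$. Taking $F=z^{2}e^{-\varphi}$ in \eqref{eq:reproducing} gives $\int z^{2}e^{-2\varphi}=0$. With the substitution $z\to iz$ we obtain
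\[
\int\re(c_{1}z^{2})\big(e^{-2\varphi(z)}-e^{-2\varphi(iz)}\big)=0.
\]
Since $\varphi(z)-\varphi(iz)=2|z|^{2}\re(c_{1}z^{2})$, the integrand is negative wherever $\re(c_{1}z^{2})\neq0$. Therefore $c_{1}=0$. This means that $\theta([\bar Z,[\bar Z,[Z,\bar Z]]])$ vanishes at $x'$, a condition which at a point of type four is independent of all choices. It fails at the boundary point $(0,1)$ of the pseudoconvex finite type domain
\[
\big\{(z,w)\in\mathbb{C}^{2}:|w|^{2}+2|z|^{4}+|z|^{2}\re z^{2}<1\big\},
\]
on whose boundary $\db$ has closed range by \cite{K86}.
\end{rem}

\end{document}
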